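# The exact symmetry threshold for Caffarelli–Kohn–Nirenberg inequalities with θ < 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Caffarelli–Kohn–Nirenberg inequalities that interpolate, with exponent θ, between a weighted Dirichlet integral and the Hardy term. For θ = 1, Dolbeault, Esteban and Loss proved that the optimizers are radial exactly when the radial optimizers are linearly stable. For θ < 1 this is known to be false in general, and the exact threshold has remained open. In every dimension and for every subcritical exponent, we prove that linear stability is the exact criterion for all θ above an explicit θ₀ < 1. We also prove that it fails below an explicit θ₁. The fraction of admissible θ left undecided is O(1/d), uniformly in the exponent, and tends to zero as the exponent tends to 2. The proof rests on a symmetrization of the cylinder and a sharp inequality on the sphere.

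## 1. Introduction and results

Let d ≥ 2 and 2 < p < 2d/(d−2), with p < ∞ if d = 2. Set

$$n=\frac{2p}{p-2}>d,\qquad \vartheta=\frac dn .$$

For a < a_c = (d−2)/2, b = a − a_c + d/p and θ ∈ [ϑ,1], the Caffarelli–Kohn–Nirenberg inequality [CKN] reads

$$\Big(\int_{\mathbb R^d}\frac{|v|^p}{|x|^{bp}}\Big)^{2/p}\le C\Big(\int_{\mathbb R^d}\frac{|\nabla v|^2}{|x|^{2a}}\Big)^{\theta}\Big(\int_{\mathbb R^d}\frac{v^2}{|x|^{2a+2}}\Big)^{1-\theta}.\tag{1}$$

Give $\mathbb S=\mathbb S^{d-1}$ its uniform probability measure. Put $v(x)=|x|^{a-a_c}u(s,\omega)$ with $s=\log|x|$ and $\omega=x/|x|$, and let $\Lambda=(a_c-a)^2$. Finding the optimizers of (1) is then equivalent to minimizing

$$Q(u)=\frac{(\|\nabla u\|_2^2+\Lambda\|u\|_2^2)^\theta\,\|u\|_2^{2(1-\theta)}}{\|u\|_p^2}$$

over real $u\in H^1(\mathbb R\times\mathbb S)$. Let $K(\theta,\Lambda)$ be the infimum, and $K^*(\theta,\Lambda)$ the infimum over functions of s alone. The latter is attained by

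$$U_\mu(s)=\Big(\frac{p\mu}2\Big)^{\frac1{p-2}}\cosh\Big(\frac{p-2}2\sqrt\mu\,s\Big)^{-\frac2{p-2}},\qquad \mu=\frac{(n-1)\Lambda}{n\theta-1}.\tag{2}$$

This function is linearly unstable exactly when Λ exceeds the Felli–Schneider value

$$\Lambda_{\rm FS}(\theta)=\frac{n\theta-1}{n-1}\,\mu_*,\qquad \mu_*=\frac{4(d-1)}{p^2-4}=\frac{(d-1)(n-2)^2}{4(n-1)} .$$

The question is whether symmetry holds for all $\Lambda\le\Lambda_{\rm FS}(\theta)$.

### Previous results

For θ = 1, instability was found by Catrina–Wang [CW] and Felli–Schneider [FS]. Dolbeault, Esteban and Loss [DEL] proved symmetry in the whole stable range. Two related families have since been settled.

- Bonforte, Dolbeault, Muratori and Nazaret [BDMN] found the instability region for a subcritical family whose two Lebesgue norms carry the same weight. Symmetry in its complement was proved in [DELM].
- Fan, Li and Zhang [FLZ] recently treated θ = 1 with a general exponent on the gradient.

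For (1) with θ < 1, the radial optimizers and their instability are due to del Pino, Dolbeault, Filippas and Tertikas [DDFT]. Dolbeault, Esteban, Tarantello and Tertikas [DETT] showed that a continuous surface separates symmetry from symmetry breaking. They also showed that symmetry can break *while the radial optimizer is still stable*, for p near 2 and θ near ϑ.

The best explicit symmetry regions come from reducing to the rigidity theorem for θ = 1 [DEFT, DEL], and they stop short of $\Lambda_{\rm FS}$. Numerics and formal expansions by Dolbeault and Esteban [DE1] indicate that $\Lambda_{\rm FS}$ is the threshold unless θ is close to ϑ; see also the survey [DEL2]. As far as I know, the exact threshold had not been determined for any θ < 1 and p > 2.

### New results

Define

$$N=\frac{(4d-5)\,n^2}{4(d+1)^2}+\frac n{d+1},\qquad k_1=\frac{(n-d)\,n^2}{(d+2)(n-1)(n-2)},$$

$$k_0=(n-d)\min\Big\{\frac N{(n-1)^2},\ \frac{2N-n}{(d-1)(N-1)+(n-d)(n-2)}\Big\},\qquad \theta_j=\frac{n+k_j}{n(1+k_j)}\quad(j=0,1).$$

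**Theorem 1.** Let d ≥ 2 and 2 < p < 2d/(d−2).

**(a)** Let θ₀ ≤ θ ≤ 1. Then $K(\theta,\Lambda)=K^*(\theta,\Lambda)$ if and only if $\Lambda\le\Lambda_{\rm FS}(\theta)$. In that range, endpoint included, the optimizers are exactly the nonzero multiples of translates of (2).

**(b)** We always have θ₀ < 1. More precisely,

$$\frac{\theta_0-\vartheta}{1-\vartheta}\le\frac{c_d}{n-1+c_d},\qquad c_d=\frac{17d-1}{4d-5}\le 11 .$$

**(c)** The set of θ ∈ [ϑ,1] for which $K=K^*$ on all of $(0,\Lambda_{\rm FS}(\theta)]$ is an interval $[\theta_c,1]$, and $\theta_1\le\theta_c\le\theta_0$. If $\vartheta\le\theta<\theta_c$, symmetry is broken for some $\Lambda<\Lambda_{\rm FS}(\theta)$. Moreover θ₁ > ϑ whenever n ≥ d+2.

So a restriction on θ is necessary, and ours has the right size as p → 2: we have n(θ₀−ϑ) ≤ c_d, while n(θ₁−ϑ) → 3. I do not determine $\theta_c$ exactly. Here are some values.

| d | p | admissible θ | $\Lambda_{\rm FS}$ is not the threshold for | $\Lambda_{\rm FS}$ is the threshold for |
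|---|---|---|---|---|
| 2 | 3 | [1/3, 1] | θ < 0.464 | θ ≥ 0.630 |
| 3 | 3 | [1/2, 1] | θ < 0.567 | θ ≥ 0.671 |
| 5 | 2.8 | [5/7, 1] | θ < 0.727 | θ ≥ 0.779 |
| 10 | 2.2 | [5/11, 1] | θ < 0.488 | θ ≥ 0.522 |

The proof does not use [DEL]. At θ = 1 it gives a short new proof of their theorem on optimizers, though not of their classification of all positive solutions.

The main ingredient is the following inequality. Throughout, $q=\frac{p+2}2=\frac{2(n-1)}{n-2}$.

**Theorem 2.** Let 0 ≤ k ≤ k₀ and σ = 1/(1+k). For every nonnegative, nonzero $w\in H^1(\mathbb S)$,

$$\frac{\|w\|_p^p}{\|w\|_q^{p-2}}\le\Big(\|w\|_2^2+\frac{\|\nabla w\|_2^2}{\sigma\mu_*}\Big)^{\sigma}\|w\|_2^{2(1-\sigma)} .\tag{3}$$

The inequality is strict if w is smooth, positive and nonconstant.

Besides standard elliptic theory, we use two classical facts.

- Symmetric decreasing rearrangement on $\mathbb S$ preserves Lebesgue norms and does not increase the Dirichlet integral [Ba].
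- Sz.-Nagy's inequality [Na] states that

$$C_p\|h\|_p^{2n}\le\|h'\|_2^2\,\|h\|_2^{2(n-1)},\qquad h\in H^1(\mathbb R).\tag{4}$$

With the sharp constant $C_p$, equality holds exactly for multiples of translates of the functions $U_\mu$, μ > 0.

We abbreviate D = d−1 and ε = n−d > 0.

## 2. The constants: proof of Theorem 1(b)

Let $L=4(d+1)^2/(4d-5)=D+c_d$, so that $N=n^2/L+n/(d+1)$. Since $LD/(d+1)\le d+2$ for d ≥ 2,

$$L(2N-n)=2n^2-\frac{nLD}{d+1}\ge n(2n-d-2)>0 .\tag{5}$$

We claim that $k_0\ge\varepsilon/L$. The first entry of the minimum defining k₀ is clearly at least 1/L. For the second, consider

$$L(2N-n)-D(N-1)-(n-d)(n-2)$$

as a quadratic polynomial in n. Its leading coefficient 1−D/L is positive and its constant term is negative. It therefore suffices to show that it is nonnegative at n = d. There we have N ≤ d−1, which is equivalent to (5d+2)(d−2) ≥ 0. By (5), the value at n = d is at least d(d−2)−(d−1)(d−2) ≥ 0. This proves the claim.

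The function

$$\theta(k)=\frac{n+k}{n(1+k)}\tag{6}$$

is decreasing. At k = ε/L it satisfies $(\theta-\vartheta)/(1-\vartheta)=(L-D)/(L+\varepsilon)=c_d/(n-1+c_d)$. This proves (b). ∎

## 3. The inequality on the sphere

In this section w ≥ 0 and $\|w\|_q=1$. Write

$$m=\|w\|_2^2\le1,\qquad \chi=\|w\|_p^p\ge1,\qquad g=\frac{4\|\nabla w\|_2^2}{D(n-2)^2}=\frac{\|\nabla w\|_2^2}{(n-1)\mu_*}.$$

With $\lambda=(n-1)(1+k)$, inequality (3) becomes

$$\chi\le m^{1-\sigma}(m+\lambda g)^\sigma.\tag{7}$$

### 3.1. A solvable variational problem

Let

$$c=\frac{2D-n}{n-2},\qquad \alpha=2n-2-D=D+2\varepsilon .$$

For χ ≥ 1, let F(χ) be the infimum of Dg + cm over all w with $\|w\|_q=1$ and $\|w\|_p^p=\chi$. Thus F(1) = c. The relation p = 2q−2 is the one in the Euclidean inequalities of del Pino and Dolbeault [DD], and here too the optimizers are explicit.

**Lemma 3.** F is continuous on [1,∞) and C¹ on (1,∞). For each χ > 1 there is a minimizer of the form $w=(A-B\omega_1)^{1-n/2}$ with 0 < B < A, and it satisfies

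$$\chi F'(\chi)=m+\alpha g.\tag{8}$$

*Proof.* **Step 1: the Euler–Lagrange equation.** Fix χ > 1. Since m ≤ 1 and $H^1(\mathbb S)$ embeds compactly in $L^p(\mathbb S)$, a minimizer exists. By rearrangement we may take it to be a nonincreasing function of the polar angle φ, where $\omega_1=\cos\varphi$. It also minimizes among functions of arbitrary sign.

The minimizer is nonconstant, so $w^{q-1}$ and $w^{p-1}$ are linearly independent and Lagrange multipliers exist. Thus −Δw is a linear combination of $w$, $w^{q-1}$ and $w^{p-1}$. By subcritical regularity and the strong maximum principle, w is positive and smooth.

Put $w=P^{1-n/2}$. Then P′(φ) ≥ 0, the constraints read $\int P^{1-n}=1$ and $\int P^{-n}=\chi$, and

$$Dg+cm=\int\big(P^{-n}|\nabla P|^2+cP^{2-n}\big).$$

The first variation of this functional in a direction $\dot P$ is

$$-2\int P^{-n-1}\,\mathcal E(P)\,\dot P,\qquad \mathcal E(P)=P\Delta P-\tfrac n2|\nabla P|^2+\big(D-\tfrac n2\big)P^2.\tag{9}$$

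The Euler–Lagrange equation says that $\mathcal E(P)$ is an affine function of P. Since n ≠ D, it can be written, for some constant A₀, as

$$P\tau=\tfrac n2\big(P'^2+(P-A_0)^2\big)+\text{const},\qquad \tau:=\Delta P+D(P-A_0).\tag{10}$$

**Step 2: P is affine.** Let $e=P''-P'\cot\varphi$, which is bounded. From $\Delta P=P''+(D-1)P'\cot\varphi$ we obtain

$$D(P''+P-A_0)=\tau+(D-1)e,\qquad \tau'=e'+De\cot\varphi .$$

The second identity gives

$$e(\varphi)=\int_0^\varphi\Big(\frac{\sin\psi}{\sin\varphi}\Big)^D\tau'(\psi)\,d\psi,\qquad \int_0^\pi\tau'(\psi)\sin^D\psi\,d\psi=0.\tag{11}$$

Differentiating (10) and using the first identity gives $DP\tau'=P'\,[(n-D)\tau+n(D-1)e]$. Hence

$$\tau'(\varphi)=\frac{P'(\varphi)}{DP(\varphi)}\Big[(n-D)\tau(0)+\int_0^\varphi\Big(n-D+n(D-1)\frac{\sin^D\psi}{\sin^D\varphi}\Big)\tau'(\psi)\,d\psi\Big].$$

This is a linear Volterra equation for τ′. Its source term has one sign. Its kernel is nonnegative, and bounded on $\{0<\psi\le\varphi\le\varphi_1\}$ for each φ₁ < π. The unique solution is given by the Neumann series, so τ′ does not change sign on (0,π).

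By (11), τ′ ≡ 0 and then e ≡ 0. Therefore $P=A-B\cos\varphi$ with 0 < B < A.

**Step 3: differentiation along the family.** Parametrize the functions $P=A-B\omega_1$ with $\int P^{1-n}=1$ by B/A ∈ [0,1). For B > 0, the derivative $\dot P$ is a nonzero affine function of P with $\int P^{-n}\dot P=0$. So $\dot P=\xi(P-\bar P)$ for constants ξ ≠ 0 and $\bar P>0$, and

$$\dot\chi=-n\xi\int P^{-n}(P-\bar P)\big(P^{-1}-\bar P^{-1}\big)\ne0 .$$

By Step 2, every χ > 1 occurs in this family. Hence B/A ↦ χ is a homeomorphism of [0,1) onto [1,∞), and a diffeomorphism in the interior. Every member of the family is therefore a minimizer, and F has the stated regularity.

Let ζ = A²−B². Then

$$\Delta P=D(A-P),\qquad |\nabla P|^2=-P^2+2AP-\zeta,\qquad \mathcal E(P)=(D-n)AP+\tfrac n2\zeta .$$

By (9), F′(χ) = ζ. We compute $Dg=\int P^{-n}|\nabla P|^2$ in two ways:

$$Dg=\frac1{n-1}\int P^{1-n}\Delta P=\frac{D(A-m)}{n-1},\qquad Dg=-m+2A-\zeta\chi .$$

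Eliminating A gives (8). ∎

### 3.2. An improved interpolation inequality

Set β = N−1 and κ = 2β/(n−2). By (5), κ > 1. The next lemma is the known improvement of the Bakry–Émery inequality obtained by keeping a remainder term [DEKL, DE2]. We include the proof.

**Lemma 4.** We have $\beta g\ge m^{1-\kappa}-m$. The inequality is strict if w is smooth, positive and nonconstant.

*Proof.* By density we may assume that w is smooth and positive. Let $w^q$ evolve by the heat equation, so that $w_t=\Delta w+(q-1)|\nabla w|^2/w$ and $\|w\|_q=1$ for all times. Put

$$E=\int|\nabla w|^2,\qquad I^2=\int(\Delta w)^2-DE,\qquad J^2=\int\frac{|\nabla w|^4}{w^2},$$

with I, J ≥ 0. Here I is well defined because the spectral gap of $\mathbb S$ is D.

Let $\mathring H$ be the trace-free Hessian of w. Bochner's formula and an integration by parts give

$$\int|\mathring H|^2=\frac{D-1}D I^2,\qquad \frac{D+2}D\int\frac{\Delta w\,|\nabla w|^2}w=J^2-2\int\frac{\mathring H(\nabla w,\nabla w)}w .$$

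Since $|\mathring H(\nabla w,\nabla w)|\le\sqrt{(D-1)/D}\,|\mathring H|\,|\nabla w|^2$, it follows that

$$-\tfrac12\dot E\ge DE+I^2+\frac{q-1}{D+2}\big(DJ^2-2(D-1)IJ\big)\ge DE+\gamma J^2,$$

where, using q−1 = n/(n−2),

$$\gamma=\frac{(q-1)D}{D+2}-\frac{(q-1)^2(D-1)^2}{(D+2)^2}=\frac{4N-2n}{(n-2)^2}=(\kappa-1)(q-2)>0 .$$

By Cauchy–Schwarz, $J^2\ge E^2/m$. This is strict for nonconstant w, because equality would make |∇w|/w constant, while ∇w vanishes somewhere.

We also have $\dot m=2(q-2)E$, $g=(q-2)^2E/D$ and $\kappa/\beta=q-2$. Combining these facts,

$$\frac d{dt}\Big(m^{\kappa-1}g+\frac{m^\kappa}\beta\Big)\le0,$$

with strict inequality when w is nonconstant. As t → ∞, m → 1 and g → 0. The lemma follows. ∎

### 3.3. Proof of Theorem 2

Parametrize the curve $\beta g=m^{1-\kappa}-m$ by

$$m=j(z):=(1+\beta z)^{-1/\kappa},\qquad g=z\,j(z),\qquad z\ge0 .$$

On this curve, Dg + cm equals $H(z):=j(z)(Dz+c)$. We have

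$$-\frac{j'}j=\frac{n-2}{2(1+\beta z)},\qquad \frac{H'}j=\frac{\frac n2+D\big(\beta-\frac{n-2}2\big)z}{1+\beta z}>0.\tag{12}$$

Since κ > 1, H is an increasing bijection from [0,∞) onto [c,∞).

For any w, Lemma 4 gives $Dg+cm\ge H(j^{-1}(m))$. We may therefore define y = y(w) ≥ 0 by H(y) = Dg + cm, and then

$$m\ge j(y).\tag{13}$$

This is strict if w is smooth, positive and nonconstant. In the (m,g)-plane, the point (m,g) is thus reached from (j(y), y j(y)) by increasing m along a segment of slope −c/D.

Along this segment m + αg increases, because

$$1-\frac{\alpha c}D=\frac{2\varepsilon(\varepsilon+1)}{D(n-2)}>0.\tag{14}$$

Apply this to the minimizers of Lemma 3. With $y_\chi=H^{-1}(F(\chi))$, identity (8) gives

$$H'(y_\chi)\,\chi\frac{dy_\chi}{d\chi}\ge j(y_\chi)(1+\alpha y_\chi).$$

We integrate from χ = 1, where $y_\chi=0$. For an arbitrary w we have $y\ge y_\chi$ by the definition of F. Hence

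$$\log\chi\le\int_0^{y}\frac{H'(z)\,dz}{j(z)(1+\alpha z)} .$$

Adding −log j(y) and using (12), we get

$$\log\frac\chi{j(y)}\le(n-1)\int_0^y\frac{(1+\nu z)\,dz}{(1+\alpha z)(1+\beta z)},\qquad \nu=\frac{D\beta+\varepsilon(n-2)}{n-1}.\tag{15}$$

Direct computation gives

$$\frac{\alpha+\beta-\nu}{n-1}=1+\frac{\varepsilon N}{(n-1)^2},\qquad \frac{\alpha\beta}{(n-1)\nu}=1+\frac{\varepsilon(2N-n)}{D(N-1)+\varepsilon(n-2)} .$$

So k ≤ k₀ says exactly that λ+ν ≤ α+β and λν ≤ αβ. Consequently $(1+\lambda z)(1+\nu z)\le(1+\alpha z)(1+\beta z)$ for z ≥ 0. Since σ = (n−1)/λ, inequality (15) yields

$$\chi\le j(y)(1+\lambda y)^\sigma=\Phi\big(j(y),y\,j(y)\big),\qquad \Phi(m,g):=m^{1-\sigma}(m+\lambda g)^\sigma .$$

It remains to show that Φ increases along the segment. On it g ≥ 0, so

$$\frac{d\log\Phi}{dm}=\frac{1-\sigma}m+\frac{\sigma(1-\lambda c/D)}{m+\lambda g}\ge\frac{1-(n-1)c/D}{m+\lambda g}>0 .$$

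The last inequality follows from (14) and 0 < n−1 < α. This proves (7), with strict inequality whenever (13) is strict. ∎

## 4. Symmetrization of the cylinder: proof of Theorem 1(a)

For $u\in H^1(\mathbb R\times\mathbb S)$ write

$$X=\|\partial_su\|_2^2,\qquad Y=\|\nabla_\omega u\|_2^2,\qquad Z=\|u\|_2^2 .$$

We replace u on each sphere by its $L^q$ mean, and then stretch the axis so as to restore the $L^p$ norm.

**Lemma 5.** Let u ≥ 0, and suppose that $f(s)=\|u(s,\cdot)\|_{L^q(\mathbb S)}$ is positive for every s. Then there is a locally absolutely continuous function h on ℝ with

$$\int h^p=\|u\|_p^p,\qquad \int h'^2\le X,\qquad \int h^2=\int_{\mathbb R}\frac{\|u(s,\cdot)\|_p^p}{\|u(s,\cdot)\|_q^{p-2}}\,ds .$$

*Proof.* Since 2(q−1) = p, the function $f^q$ lies in $W^{1,1}(\mathbb R)$, and $f^{q-1}f'=\int_{\mathbb S}u^{q-1}\partial_su$. Let $\chi(s)=\|u(s,\cdot)\|_p^p/f(s)^p$. This function is locally integrable and at least 1. By Cauchy–Schwarz,

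$$f'(s)^2\le\chi(s)\int_{\mathbb S}(\partial_su)^2 .$$

The map $t(s)=\int_0^s\chi$ is an increasing, locally absolutely continuous bijection of ℝ with Lipschitz inverse. Define h by h(t(s)) = f(s). Then

$$\int h^p\,dt=\int\chi f^p\,ds,\qquad \int h'^2\,dt=\int\frac{f'^2}\chi\,ds,\qquad \int h^2\,dt=\int\chi f^2\,ds .$$

These are the three assertions. ∎

Write θ = θ(k) as in (6), and put σ = 1/(1+k). Then

$$M:=n\theta-1=\sigma(n-1),\qquad \Lambda_{\rm FS}(\theta)=\sigma\mu_* .$$

**The radial constant.** We have $Q(u)^n=(X+Y+\Lambda Z)^{M+1}Z^{n-1-M}/\|u\|_p^{2n}$. By the weighted arithmetic–geometric mean inequality,

$$Q(u)^n\ge(M+1)^{M+1}\Big(\frac\Lambda M\Big)^M\,\frac{X\,(Z+Y/\Lambda)^M\,Z^{n-1-M}}{\|u\|_p^{2n}},\tag{16}$$

with equality if and only if MX = Y + ΛZ. The function $U_\mu$ solves $-U''+\mu U=U^{p-1}$ and satisfies

$$X=\frac{\mu Z}{n-1},\qquad \|U_\mu\|_p^p=\frac{n\mu Z}{n-1}.\tag{17}$$

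Hence (4) and (16) give, for all θ ∈ [ϑ,1] and Λ > 0,

$$K^*(\theta,\Lambda)^n=C_p\,(M+1)^{M+1}(\Lambda/M)^M,\tag{18}$$

and the radial optimizers are the multiples of translates of (2).

**Symmetry for $\Lambda\le\Lambda_{\rm FS}$.** Let θ₀ ≤ θ ≤ 1, that is, 0 ≤ k ≤ k₀. Take u as in Lemma 5. Theorem 2 on each sphere, followed by Hölder's inequality in s, gives

$$\int h^2\le\Big(Z+\frac Y{\sigma\mu_*}\Big)^\sigma Z^{1-\sigma}.$$

Applying (4) to h, we obtain

$$C_p\|u\|_p^{2n}\le X\,Z^{n-1}\Big(1+\frac Y{\sigma\mu_*Z}\Big)^{\sigma(n-1)}.\tag{19}$$

This extends to every nonzero $u\in H^1$: apply it to $|u|+\delta/\cosh s$ and let δ → 0. For $\Lambda\le\sigma\mu_*$, the relations (16), (18) and (19) give $Q(u)\ge K^*$.

Suppose that $Q(u)=K^*$. Then |u| is also a minimizer, so it solves a subcritical semilinear equation and is smooth and positive. In particular u has one sign. Equality must hold in (3) on almost every sphere, so u does not depend on ω. It is therefore a radial optimizer.

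**Symmetry breaking for $\Lambda>\Lambda_{\rm FS}$.** This part is known [FS, DDFT], and we recall the argument. Here μ > μ_* in (2). Let $\phi=U_\mu^{p/2}\omega_1$. By (17), the second variation of log Q at $U_\mu$ in the direction φ is a positive multiple of

$$\int\big(|\nabla\phi|^2+\mu\phi^2-(p-1)U_\mu^{p-2}\phi^2\big)=\Big(D-\frac{p^2-4}4\,\mu\Big)\int\phi^2<0.\tag{20}$$

So $K<K^*$. ∎

## 5. The restriction on θ is necessary: proof of Theorem 1(c)

Fix any θ ∈ [ϑ,1]. If (19) holds for all u, then $K=K^*$ on $(0,\Lambda_{\rm FS}]$, as shown above.

Conversely, suppose that $K=K^*$ at $\Lambda_{\rm FS}$. Inequality (19) is invariant under dilations of s, and a suitable dilation produces equality in (16). So (19) holds for all u.

The right side of (19) is continuous and nondecreasing in σ. The set in (c) is therefore an interval $[\theta_c,1]$, and $\theta_c\le\theta_0$ by (a). If $\theta<\theta_c$, some u has $Q(u)<K^*$ at $\Lambda_{\rm FS}$. By continuity the same holds for slightly smaller Λ.

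To prove $\theta_c\ge\theta_1$, we show that (19) forces k ≤ k₁. Put r = n−2 and test (19) with

$$u=V^{-r/2},\qquad V=\cosh s+\rho\,\omega_1,\qquad \rho\to0 .$$

Let $T=Y/(\mu_*Z)$. Integrating by parts in ω and in s gives

$$T=-\frac1Z\int\rho\,\omega_1V^{1-n}=\frac{\rho\,\partial_\rho Z}{rZ},\qquad X=\frac{r^2}{4(n-1)}\,Z\,(1+T).$$

Next we integrate the identity $|\nabla V|^2=V^2-2\rho\,\omega_1V-(1-\rho^2)$ against $V^{-n}$. This gives

$$(1-\rho^2)\|u\|_p^p=\frac{rZ}{n-1}(1+\ell T),\qquad \ell=\frac{2r+2-d}r .$$

Let $R=C_p\|u\|_p^{2n}/(XZ^{n-1})$. At ρ = 0 we have R = 1; let Z₀ be the value of Z there. Since 2n/p = r,

$$R=\Big(\frac Z{Z_0}\Big)^{-2}\frac{(1+\ell T)^r}{(1-\rho^2)^r(1+T)}.\tag{21}$$

We expand $Z=\int V^{-r}$ in ρ, using

$$\int\omega_1^2=\frac1d,\qquad \int\omega_1^4=\frac3{d(d+2)},\qquad \int\cosh^{-r-2}=\frac r{r+1}\int\cosh^{-r}.$$

The result is

$$\frac Z{Z_0}=1+\frac{r^2}{2d}\rho^2+\frac{r^2(r+2)^2}{8d(d+2)}\rho^4+O(\rho^6).$$

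Set $\eta=\frac{2d(r+1)-r^2}{2(d+2)}$. In terms of T, and up to O(T³), this expansion gives

$$2\log\frac Z{Z_0}=rT-\eta T^2,\qquad \rho^2=\frac dr\,T-\frac{2d\eta}{r^2}\,T^2 .$$

Substituting in (21),

$$\log R=(n-1)T-\frac{T^2}2\Big[r\ell^2-1-\frac{d^2}r-2\eta\Big(1-\frac{2d}r\Big)\Big]+O(T^3).$$

The bracket equals

$$r+1+\frac{(r+2-d)(r+2)^2}{(d+2)\,r}=(n-1)(1+k_1).$$

On the other hand, (19) requires

$$\log R\le\sigma(n-1)\log\Big(1+\frac T\sigma\Big)=(n-1)T-\frac{T^2}2(n-1)(1+k)+O(T^3).$$

Hence k ≤ k₁, that is, θ ≥ θ₁.

Finally, ϑ = θ(ε/D). So θ₁ > ϑ is equivalent to k₁ < ε/D, that is, to 3n(n−d−2)+2(d+2) > 0. This holds for n ≥ d+2. ∎

## 6. An application to ground states on waveguides

Terracini, Tzvetkov and Visciglia [TTV] showed that mass-constrained ground states of the nonlinear Schrödinger equation on a product space do not depend on the compact variable below some critical mass. Theorem 1 identifies that mass exactly.

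**Corollary 6.** Suppose that θ₀ ≤ 2/p. This holds in particular on $\mathbb R\times\mathbb S^1$ for 2 < p ≤ 3. Then the line soliton $U_\mu$ minimizes $\frac12\|\nabla u\|_2^2-\frac1p\|u\|_p^p$ among functions of the same $L^2$ norm if and only if μ ≤ μ_*. In that case it is the only real minimizer, up to sign and translation.

*Proof.* Let μ ≤ μ_*. Take θ = 2/p and Λ = (nθ−1)μ/(n−1). By (17), $\|\nabla U_\mu\|_2^2+\Lambda\|U_\mu\|_2^2=\frac2p\|U_\mu\|_p^p$. For $\|u\|_2=\|U_\mu\|_2$, the inequality $Q(u)\ge Q(U_\mu)$ therefore reads

$$\|\nabla u\|_2^2-\tfrac2p\|u\|_p^p\ge-\Lambda\|u\|_2^2 .$$

The equality cases are given by Theorem 1(a). For μ > μ_*, the function φ in (20) is orthogonal to $U_\mu$ and lowers the constrained energy.

The value θ = 2/p corresponds to k = 2/(n−3). For d = 2,

$$k_0=(n-2)\min\Big\{\frac{n(n+4)}{12(n-1)^2},\ \frac{2n}{13n-18}\Big\},$$

which is at least 2/(n−3) for n ≥ 6, that is, for p ≤ 3. ∎
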